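\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\tx}{\boldsymbol{\tilde x}}
\newcommand{\ty}{\boldsymbol{\tilde y}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\mx}[1]{\|#1\|_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

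\title[Hardness of the nearest singular pencil]{Hardness of approximating the nearest\\ singular pencil and the nearest stable matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A square pencil $A-\lambda B$ is singular if its determinant vanishes identically.
Byers, He and Mehrmann asked in 1998 how to compute, or at least estimate, the distance from a given pencil to the singular ones.
We prove that it is NP-hard to approximate this distance within a factor $2^{n^{1-\varepsilon}}$, even for $n\times n$ pencils with entries in $\{0,\pm1,\pm2\}$.
This is nearly optimal, since a factor $2^{O(n\log n)}$ is trivial for such pencils.
The exact problem is complete for the existential theory of the reals.
We obtain the same inapproximability factor for the distance from a matrix to the Hurwitz stable, the Schur stable, and the nilpotent matrices.
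Our reduction is built on the Kronecker product lifting that Cifuentes used to relax structured rank deficiency problems.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be $\RR$ or $\CC$, and let $A,B\in\FF^{n\times n}$.
The pencil $A-\lambda B$ is \emph{singular} if $\det(A-\lambda B)$ is the zero polynomial, and \emph{regular} otherwise.
Its \emph{distance to singularity} is
\begin{equation}\label{eq:pencil}
  \dist_\FF(A,B):=\min_{\Delta,\Delta'\in\FF^{n\times n}}
  \bigl\{\,\|(\Delta\;\;\Delta')\| \,:\, (A+\Delta)-\lambda(B+\Delta')\text{ is singular}\,\bigr\},
\end{equation}
in the Frobenius norm.
Regularity is the condition under which the differential-algebraic equation $B\dot\bx=A\bx$ has a unique solution for each consistent initial value.
So~\eqref{eq:pencil} measures how large an error in the data can be before the model ceases to determine the trajectories.

Byers, He and Mehrmann~\cite{BHM} raised the problem of computing~\eqref{eq:pencil}.
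They gave several characterizations, as well as upper and lower bounds that can be far apart.
Many numerical methods have appeared since.
It has remained open whether the distance can be computed in polynomial time, or even estimated within a moderate factor.

A second problem with the same status is the \emph{distance to stability} of $M\in\FF^{n\times n}$:
\begin{equation}\label{eq:stable}
  \inf_{\Delta\in\FF^{n\times n}}
  \bigl\{\,\|\Delta\| \,:\, \text{all eigenvalues of }M+\Delta\text{ lie in }\Omega\,\bigr\}.
\end{equation}
Here $\Omega$ is the left half-plane (Hurwitz stability) or the unit disk (Schur stability), either open or closed.
The problem arises when an identified model of a stable system turns out to be unstable~\cite{ONV}.
The choice $\Omega=\{0\}$ gives the distance to the nilpotent matrices.

In this paper we show that both problems are intractable in a strong sense.
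We start from an idea of Cifuentes~\cite{Cif}.
To find the nearest rank deficient matrix in an affine space, he replaces the two unknown vectors by their Kronecker product.
The bilinear equations then become linear, and the product structure is enforced by $2\times2$ minors.
He relaxes this formulation to a semidefinite program, which is exact under low noise.
We use the same lifting in the opposite direction.
We show that the determinant of one pencil can test whether an affine space contains a Kronecker product, and that the test survives perturbations of all the entries.

\subsection*{Hardness of approximation}

Our main result is the following gap theorem.
We write $\mx{\cdot}$ for the largest modulus of an entry.

\begin{theorem}\label{thm:main}
  Fix $\varepsilon\in(0,1)$ and let $\alpha(n):=2^{n^{1-\varepsilon}}$.
  Given $A\in\{0,\pm1,\pm2\}^{n\times n}$, $B=\diag(0,1,\dots,1)$, and a rational $\delta>0$,
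  it is NP-hard to distinguish between the following cases.
  \begin{enumerate}[\rm(i)]
    \item The pencil $(A+\Delta)-\lambda B$ is singular for some real $\Delta$ with $\|\Delta\|\le\delta$.
    \item The pencil $(A+\Delta)-\lambda(B+\Delta')$ is regular for all complex $\Delta,\Delta'$ with $\mx{\Delta},\mx{\Delta'}\le\alpha(n)\,\delta$.
  \end{enumerate}
  If $A$ may have arbitrary integer entries, the same holds with $\alpha(n)=2^{n^c}$ for every fixed positive integer~$c$.
\end{theorem}

Hence, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm approximates~\eqref{eq:pencil} within a factor $\alpha(n)$.
This is so over both fields, in the Frobenius and in the spectral norm, and whether or not $B$ may be perturbed.
For bounded entries, the exponent $1-\varepsilon$ cannot be raised above one (Remark~\ref{rem:optimal}).

We also determine the complexity of the exact problem.
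Recall that $\exists\RR$ is the class of problems that reduce in polynomial time to the existential theory of the reals.
It contains NP.

\begin{theorem}\label{thm:exact}
  Let $\FF$ be $\RR$ or $\CC$.
  Deciding whether $\dist_\FF(A,B)\le1$ for integer matrices $A,B$ is $\exists\RR$-complete.
\end{theorem}

Changing one entry of $B$ in the construction behind Theorem~\ref{thm:main} leads to a result on eigenvalues.

\begin{theorem}\label{thm:stable}
  Fix $\varepsilon\in(0,1)$.
  Given an $n\times n$ integer matrix $M$ with $\mx{M}\le2000n^2$ and a rational $\delta>0$,
  it is NP-hard to distinguish between the following cases.
  \begin{enumerate}[\rm(i)]
    \item $M+\Delta$ is nilpotent for some real $\Delta$ with $\|\Delta\|\le\delta$.
    \item $M+\Delta$ has an eigenvalue with real part greater than one, for all complex $\Delta$ with $\mx{\Delta}\le2^{n^{1-\varepsilon}}\delta$.
  \end{enumerate}
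\end{theorem}

It follows that~\eqref{eq:stable} is NP-hard to approximate within $2^{n^{1-\varepsilon}}$ for nilpotency and for Schur stability.
For Hurwitz stability, use the matrix $M-I$.

\subsection*{Related work}

Methods for~\eqref{eq:pencil} have been based on matrix differential equations~\cite{GLM},
on structured perturbations of block Toeplitz matrices~\cite{GHL,DB},
and on Riemannian optimization~\cite{DNN}.
They search for local minima.
Mehl, Mehrmann and Wojtylak obtained computable formulas and bounds for dissipative Hamiltonian pencils~\cite{MMW2}.
They had earlier described the rank-one perturbations that make a pencil singular~\cite{MMW1},
and our proof of Theorem~\ref{thm:exact} uses the determinant identity behind that description.
Local methods for~\eqref{eq:stable} appear in~\cite{ONV,GS,NP1}.
The reverse problem, the complex distance from a stable matrix to the unstable ones, can be solved efficiently~\cite{Byers}.
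See~\cite{KV,NP2} for surveys of matrix nearness problems.

The hardness results that we know of let the input restrict the perturbation.
It may prescribe intervals for the entries~\cite{PR,Nem}, an affine space of matrices~\cite{BFS}, or a weight for each entry~\cite{GG}.
Problems~\eqref{eq:pencil} and~\eqref{eq:stable} offer no such freedom, as every entry can be changed at the same cost.
As far as we are aware, neither was known to be NP-hard, even for exact computation.

The results closest to our construction concern static output feedback, which amounts to changing one block of a matrix.
Blondel and Tsitsiklis~\cite{BT} proved that stabilization is NP-hard when the gains are confined to given intervals,
and Fu~\cite{Fu} proved that pole placement is NP-hard.
Our construction also covers stabilization with unrestricted gains (Corollary~\ref{cor:sof}).
We believe that this by-product has recently been announced elsewhere, and we claim no priority for it.

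Besides the lifting from~\cite{Cif}, we use three standard devices.
These are Kronecker substitution,
the representation of polynomials by determinants of weighted digraphs~\cite{Val},
and the freezing of entries by large weights, as in~\cite{GG}.

\subsection*{Structure of the paper}

Section~\ref{s:lift} expresses 3SAT as the search for a Kronecker product in an affine space.
Section~\ref{s:derivation} proves Theorem~\ref{thm:exact} and then builds our pencil, allowing perturbations in one block only.
Section~\ref{s:scaling} removes this restriction.
Theorem~\ref{thm:main} is proved in Section~\ref{s:proof}, and Theorem~\ref{thm:stable} in Section~\ref{s:applications}.

\subsection*{Notation}

Vectors are columns and are written in boldface, with $\be_i$ the coordinate vectors.
For $\bx\in\CC^m$ we put $\tx:=(1,x_1,\dots,x_m)^T$, indexed from $0$ to~$m$.
The symbol $\|\cdot\|$ stands for the Euclidean or the Frobenius norm, and $\|\cdot\|_2$ for the spectral norm.
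Constants in $O(\cdot)$ are absolute.

\section{Kronecker lifting of a Boolean formula}\label{s:lift}

A system of equations that are affine in each of $\bx,\by\in\CC^m$ is a linear system in the Kronecker product $\ty\otimes\tx$.
We identify this product with the matrix $\tx\ty^T$.
In this section we write 3SAT in this form, with a constant margin of error.

Fix a formula $\varphi$ with three literals in each clause.
Number the occurrences of literals from $1$ to $m$, so that the clauses partition $\{1,\dots,m\}$ into triples.
Two occurrences \emph{conflict} if one is the negation of the other.
Let $\mathcal W$ be the affine space of complex matrices $W=(w_{ij})_{i,j=0}^m$ such that
\begin{equation}\label{eq:W}
\begin{gathered}
  w_{00}=1,\qquad w_{i0}=w_{0i}\ \text{ for all } i,\qquad
  w_{ij}=0\ \text{ if $i,j$ conflict},\\
  \sum\nolimits_{i\in\mathcal C}w_{i0}=1\ \text{ for each clause }\mathcal C.
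\end{gathered}
\end{equation}

We need a parametrization with small coefficients.
Put $F_i:=\be_i\be_0^T+\be_0\be_i^T$, and let $i'$ be the first occurrence in the clause of~$i$.
Set $W_0:=\be_0\be_0^T+\sum_{i=i'}F_i$.
Let $W_1,\dots,W_p$ list the matrices $F_i-F_{i'}$ with $i\ne i'$, together with the matrices $\be_i\be_j^T$ for which $i,j\ge1$ do not conflict.
Then $p\le m^2+m$, and $\mathcal W$ consists of the matrices
\[
  W(\bt):=W_0+\sum\nolimits_{\ell=1}^p t_\ell W_\ell,\qquad \bt\in\CC^p.
\]

\begin{lemma}\label{lem:lift}
  If $\varphi$ is satisfiable, then $W(\bt)=\tx\tx^T$ for some $\bt\in\{0,1\}^p$ and $\bx\in\{0,1\}^m$.
  Otherwise $\mx{W(\bt)-\tx\ty^T}>1/20$ for all complex $\bt,\bx,\by$.
\end{lemma}

\begin{proof}
  Given a satisfying assignment, choose one true occurrence in each clause, and let $\bx$ be the indicator vector of these choices.
  No two of them conflict.
  So $\tx\tx^T=W(\bt)$, where $F_i-F_{i'}$ has coefficient $x_i$ and $\be_i\be_j^T$ has coefficient $x_ix_j$.

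  Conversely, suppose that $\mx{W-\tx\ty^T}\le1/20$ with $W\in\mathcal W$.
  In each clause choose an occurrence $i$ with $|w_{i0}|=|w_{0i}|\ge1/3$.
  Then $|x_i|,|y_i|\ge1/3-1/20>1/4$.
  Any two chosen occurrences $i,j$ satisfy $|x_iy_j|>1/16$, and hence $w_{ij}\ne0$.
  So they do not conflict, and all chosen literals can be made true.
\end{proof}

\section{Derivation of our reduction}\label{s:derivation}

\subsection{A first attempt}

The simplest way to make a Kronecker product appear in~\eqref{eq:pencil} is to force the perturbation to have rank one.
This is enough for the exact problem.
We use the following result of Schaefer~\cite[Lemma~3.9]{Sch}:
deciding whether integer polynomials of degree at most two have a common real zero in the closed unit ball is $\exists\RR$-complete.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  A pencil of size $n$ is singular if and only if it has a unit kernel vector at each of $\lambda=0,1,\dots,n$.
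  Hence the problem lies in $\exists\RR$.

  For hardness, take an instance of Schaefer's problem in variables $\bu$.
  Homogenize the equations to degree two with a new variable $u_0$, and add the equation $u_0^2=\|\bu\|^2+u_*^2$ with another new variable~$u_*$.
  The instance is feasible if and only if the resulting quadratic forms have a common real zero $\bv=(u_0,\bu,u_*)\ne0$.
  Let $k$ be the length of $\bv$.
  Let $Q_1,\dots,Q_q$ list integer matrices of these forms, followed by all the matrices $\be_i\be_j^T-\be_j\be_i^T$.
  Consider the system
  \begin{equation}\label{eq:quad}
    \bv\in\FF^k,\qquad\|\bv\|=1,\qquad \bv^*Q_j\bv=0\quad\text{for }j=1,\dots,q.
  \end{equation}
  The added equations say that $\bv\bv^*$ is symmetric, so that $\bv$ is a scalar multiple of a real vector.
  Thus, over either field, \eqref{eq:quad} is solvable if and only if the instance is feasible.

  We work with $(q+1)\times(q+1)$ arrays of $k\times k$ blocks.
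  Let $J$ have identity blocks on the first subdiagonal and zeros elsewhere.
  Let $P$ be the identity matrix with its first block row replaced by $(I\;\;Q_1\;\cdots\;Q_q)$.
  Define the integer matrices
  \[
    A:=\diag(I_k,\,2I_{qk}),\qquad B:=APJP^{-1}.
  \]
  Then $\det(A-\lambda B)=\det A$ and $(A-\lambda B)^{-1}=P(I-\lambda J)^{-1}P^{-1}A^{-1}$.
  The leading block of this inverse is $I+\sum_j\lambda^jQ_j$.

  Suppose that $(\Delta\;\;\Delta')$ has norm at most one and makes the pencil singular.
  Then $A+\Delta$ has a unit kernel vector $\hat\bv$, and
  \[
    1\ge\|(\Delta\;\;\Delta')\|\ge\|\Delta\|\ge\|\Delta\hat\bv\|=\|A\hat\bv\|\ge1.
  \]
  Equality throughout means that $\Delta'=0$, that $\hat\bv$ is a unit vector $\bv\in\FF^k$ padded with zeros, and that $\Delta=-\hat\bv\hat\bv^*$.
  Conversely, each perturbation of this form has norm one.
  It satisfies
  \[
    \det(A-\hat\bv\hat\bv^*-\lambda B)
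    =\det A\cdot\bigl(1-\hat\bv^*(A-\lambda B)^{-1}\hat\bv\bigr)
    =-\det A\cdot\sum\nolimits_j\lambda^j\,\bv^*Q_j\bv.
  \]
  So $\dist_\FF(A,B)\le1$ if and only if~\eqref{eq:quad} is solvable.
\end{proof}

This construction cannot give a large gap.
Indeed, $B$ has a unit kernel vector, and a change in $A$ of norm at most two makes it a common kernel vector.
So the distance always lies between one and two.

\subsection{Testing a product with one determinant}

To obtain a gap, we let the determinant itself enforce the product structure.
We return to the notation of Section~\ref{s:lift} and put $D:=(m+1)^2$.
We encode a matrix $W=(w_{ij})_{i,j=0}^m$ by the polynomial
\[
  \enc{W}:=\sum\nolimits_{i,j}w_{ij}\,\zeta^{\,i+(m+1)j}.
\]
Its degree is less than $D$, and its coefficients are the entries of $W$.
Kronecker products become products of polynomials:
\begin{equation}\label{eq:subst}
  \enc{\tx\ty^T}=a_{\bx}\,b_{\by},\qquad
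  a_{\bx}:=1+\sum_{i=1}^m x_i\zeta^i,\qquad
  b_{\by}:=1+\sum_{j=1}^m y_j\zeta^{(m+1)j}.
\end{equation}

\begin{example}\label{ex:small}
  For vectors of length one we have $a_xb_y=1+x\zeta+y\zeta^2+xy\zeta^3$.
  The determinant of
  $\left(\begin{smallmatrix}\enc{W}&-a_x\\-b_y&1\end{smallmatrix}\right)$
  vanishes identically if and only if
  $W=\left(\begin{smallmatrix}1&y\\x&xy\end{smallmatrix}\right)$.
\end{example}

We would like to use this matrix with $W=W(\bt)$, letting only $\bx,\by,\bt$ vary.
However, the scaling in Section~\ref{s:scaling} frees a whole rectangular block of entries.
We therefore place our unknowns in a full matrix
\[
  X=\begin{pmatrix}\xi&\bx^T&\bt^T\\ \by&U&V\end{pmatrix}\in\CC^{(1+m)\times(1+m+p)},
\]
with rows and columns indexed from zero.
We must make sure that the unwanted variables $\xi,U,V$ are of no help, and we do so by separating degrees.

Let $L(\zeta)$ and $R(\zeta)$ have sizes $2\times(1+m)$ and $(1+m+p)\times2$.
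Their nonzero entries, for $1\le i,j\le m$ and $1\le\ell\le p$, are
\begin{gather*}
  L_{1,0}=\zeta^D,\qquad L_{2,j}=\zeta^{D+(m+1)j},\\
  R_{0,1}=\zeta^D,\qquad R_{i,2}=\zeta^{2D+i},\qquad R_{m+\ell,1}=-\zeta^{4D}\enc{W_\ell}.
\end{gather*}
For $\tau\in\{0,1\}$ define
\[
  H_0:=\begin{pmatrix}-\zeta^{5D}\enc{W_0}&\zeta^{3D}\\ \zeta^{2D}&0\end{pmatrix},
  \qquad
  f_\tau(X;\zeta):=\det\bigl(\diag(\tau,1)-H_0-LXR\bigr).
\]
We will use $\tau=0$ for pencils and $\tau=1$ for eigenvalues.

\begin{lemma}\label{lem:det}
  If $\varphi$ is satisfiable, there is an $X$ with entries in $\{0,1\}$ such that $f_\tau(X;\zeta)\equiv\tau$ for both values of~$\tau$.
  If $\varphi$ is unsatisfiable, the following hold for every complex $X$.
  \begin{enumerate}[\rm(a)]
    \item If $K\ge1$ and $\mx{X}\le K$, then $f_0(X;\zeta)$ has a coefficient of modulus greater than $1/(40K)$.
    \item The polynomial $f_1(X;\zeta)-1$ has a coefficient of modulus greater than $1/25$.
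  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\tilde U$ be $U^T$ bordered by a zero row and a zero column of index~$0$.
  Put $v:=\sum_{j,\ell}V_{j\ell}\,\zeta^{(m+1)j}\enc{W_\ell}$.
  Then
  \[
    H_0+LXR=\begin{pmatrix}
      \xi\zeta^{2D}-\zeta^{5D}\enc{W(\bt)} & \zeta^{3D}a_{\bx}\\[2pt]
      \zeta^{2D}b_{\by}-\zeta^{5D}v & \zeta^{3D}\enc{\tilde U}
    \end{pmatrix}.
  \]
  Expanding the determinant and using~\eqref{eq:subst}, we get
  \begin{equation}\label{eq:expand}
  \begin{aligned}
    f_\tau(X;\zeta)=\tau&-\xi\,\zeta^{2D}-\tau\,\zeta^{3D}\enc{\tilde U}
    +\zeta^{5D}\enc{W(\bt)-\tx\ty^T+\xi\tilde U}\\
    &+\zeta^{8D}\bigl(a_{\bx}v-\enc{W(\bt)}\enc{\tilde U}\bigr).
  \end{aligned}
  \end{equation}
  The five summands involve disjoint sets of powers of $\zeta$.

  If $\varphi$ is satisfiable, take $\bt$ and $\by=\bx$ from Lemma~\ref{lem:lift}, and set $\xi,U,V$ to zero.

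  Suppose that $\varphi$ is unsatisfiable, and let $\eta$ be the largest modulus of a coefficient of $f_\tau-\tau$.
  The second summand gives $|\xi|\le\eta$.
  The fourth summand and Lemma~\ref{lem:lift} then give
  \[
    \tfrac1{20}<\mx{W(\bt)-\tx\ty^T}\le\eta\,(1+\mx{U}).
  \]
  This proves~(a).
  For $\tau=1$ the third summand shows that $\mx{U}\le\eta$.
  So $\eta(1+\eta)>1/20$, which proves~(b).
\end{proof}

\subsection{Realization by a digraph}

We now express $f_\tau$ as the determinant of a pencil.
Let $h\ge1$ be an integer, to be chosen later, and put $\sigma:=4h$.
We build a weighted digraph, starting from two vertices $1,2$ called \emph{hubs}.
For each row index $j$ and each column index $i$ of $X$, add the chains
\[
  r_{j,h-1}\to\dots\to r_{j,1}\to r_{j,0}
  \qquad\text{and}\qquad
  c_{i,0}\to c_{i,1}\to\dots\to c_{i,h-1},
\]
respectively, with edges of weight one.
Then add one directed path for each monomial $\pm\zeta^e$ in an entry of $H_0$, $L$ or $R$, as follows.
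\begin{center}
\begin{tabular}{c|c|c|c}
  entry & start & end & number of edges\\ \hline
  $(H_0)_{\mu\nu}$ & hub $\mu$ & hub $\nu$ & $\sigma e$\\
  $L_{\mu j}$ & hub $\mu$ & $r_{j,h-1}$ & $\sigma e-h$\\
  $R_{i\nu}$ & $c_{i,h-1}$ & hub $\nu$ & $\sigma e-h+1$
\end{tabular}
\end{center}
Each of these paths has at least two edges, and its interior vertices are new.
Its first edge carries the sign of the monomial, and the other edges have weight one.

Let $n$ be the number of vertices and let $\Gamma\in\{0,\pm1\}^{n\times n}$ be the weighted adjacency matrix, with the hubs listed first.
There are $O(m^2)$ chains and $O(m^2)$ monomials, each of degree less than $6D$.
Hence
\begin{equation}\label{eq:size}
  n=O(m^4h).
\end{equation}

The \emph{corner} is the set of matrix positions $(r_{j,a},c_{i,b})$, and the \emph{tip} consists of those with $a=b=0$.
The matrix $\Gamma$ vanishes on the corner, and the tip has the shape of $X$.
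Put $N_\tau:=\diag(\tau,1,\dots,1)$.

\begin{lemma}\label{lem:graph}
  Let $E,E'\in\CC^{n\times n}$ be supported on the corner, and let $X$ be the restriction of $E$ to the tip.
  Write $G(z):=N_\tau+E'-z(\Gamma+E)$, and let $G_{22}$ be its principal submatrix on the vertices other than the hubs.
  \begin{enumerate}[\rm(a)]
    \item We have $\det G_{22}=1$.
      If $K\ge1$ and $\mx{E},\mx{E'}\le K$, then $\|G\|_2$ and $\|G_{22}^{-1}\|_2$ are at most $2n^3K$ for $|z|=1$.
    \item We have $\det G(z)=f_\tau(X;z^\sigma)+g(z)$, where each exponent occurring in the polynomial $g$ is greater than two and is not divisible by~$\sigma$.
      If $E'=0$ and $E$ is supported on the tip, then $g=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The matrix $N_\tau-G(z)$ is the adjacency matrix of a digraph with two kinds of edges.
  These are the original ones, with weights multiplied by $z$, and the corner edges $(u,v)$, with weights $zE_{uv}-E'_{uv}$.

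  (a) Delete the hubs.
  The remaining original edges form a forest.
  Corner edges lead from trees containing a chain $r_{j,\bullet}$ to trees containing a chain $c_{i,\bullet}$, and no edge leaves a tree of the latter kind.
  So this digraph is acyclic, and $\det G_{22}=1$.
  An entry of $G_{22}^{-1}$ is the sum of the weights of the paths between two given vertices.
  Such a path uses at most one corner edge, and it is determined by that edge or by its absence.
  There are thus at most $n^2$ paths, each with weight of modulus at most $2K$.
  This bounds $\|G_{22}^{-1}\|_2$.
  The bound on $\|G\|_2$ follows from $\mx{G}\le2K$.

  (b) By (a), $\det G$ is the determinant of the Schur complement of $G_{22}$.
  This complement is $\diag(\tau,1)-H(z)$, where $H_{\mu\nu}$ is the total weight of the walks from hub $\mu$ to hub $\nu$ with no hub in their interior.
  The walks without a corner edge contribute $H_0(z^\sigma)$.
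  Any other walk follows the path of a monomial $\pm\zeta^e$ of $L_{\mu j}$, crosses one corner edge $(r_{j,a},c_{i,b})$, and ends along the path of a monomial $\pm\zeta^{e'}$ of $R_{i\nu}$.
  Its length is
  \[
    (\sigma e-h)+(h-1-a)+1+(h-1-b)+(\sigma e'-h+1)=\sigma(e+e')-a-b.
  \]
  Therefore $H(z)=H_0(z^\sigma)+L(z^\sigma)\,Y(z)\,R(z^\sigma)$, where
  \[
    Y(z)_{ji}:=\sum_{a,b=0}^{h-1}z^{-a-b}\,\bigl(E-z^{-1}E'\bigr)_{r_{j,a},\,c_{i,b}}.
  \]
  So $\det G(z)=f_\tau(Y(z);z^\sigma)$.

  We can write $Y(z)=X+\sum_{k=1}^{2h-1}z^{-k}Y_k$.
  The polynomial $f_\tau$ has degree at most two in its matrix argument, and by~\eqref{eq:expand} it equals $\tau$ modulo $\zeta^{2D}$.
  Hence every term that involves some $Y_k$ has an exponent $\sigma e-k'$ with $e\ge2D$ and $1\le k'\le4h-2=\sigma-2$.
  Let $g$ be the sum of these terms.
  Under the last hypothesis of~(b), all the $Y_k$ vanish.
\end{proof}

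\section{The role of diagonal scaling}\label{s:scaling}

So far only the corner has been perturbed.
We now apply a diagonal similarity that makes changes outside the corner too expensive to matter.
The chains spread the scaling over many edges, which keeps the entries small.

Let $s\ge2$ be an integer.
Let $T$ be the diagonal matrix with entries
\[
  T_u:=\begin{cases}
    s^{a-h}&\text{if }u=r_{j,a},\\
    s^{h-b}&\text{if }u=c_{i,b},\\
    1&\text{otherwise},
  \end{cases}
  \qquad\text{and put}\qquad A:=T\,\Gamma\,T^{-1}.
\]
Along each edge $(u,v)$ of $\Gamma$ the ratio $T_u/T_v$ is $1$ or $s$.
So the entries of $A$ lie in $\{0,\pm1,\pm s\}$.
A perturbation $\Delta$ of $A$ corresponds to the perturbation $T^{-1}\Delta T$ of $\Gamma$, whose entries are $\Delta_{uv}T_v/T_u$.
We have
\begin{equation}\label{eq:ratios}
  T_v/T_u=s^{2h}\ \text{ on the tip},\qquad
  T_v/T_u\le\begin{cases}s^{2h}&\text{on the corner},\\ s^{h}&\text{elsewhere}.\end{cases}
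\end{equation}
The last bound holds because outside the corner either $T_u\ge1$ or $T_v\le1$.

\begin{lemma}\label{lem:scaling}
  There is an absolute integer constant $C_0$ with the following property.
  Let $K\ge1$ satisfy
  \begin{equation}\label{eq:condition}
    s^h\ge C_0\,n^{24}K^9,
  \end{equation}
  and let $\Delta,\Delta'\in\CC^{n\times n}$ have $\mx{\Delta},\mx{\Delta'}\le Ks^{-2h}$.
  Then
  \[
    \det\bigl(N_\tau+\Delta'-z(A+\Delta)\bigr)=f_\tau(X;z^\sigma)+g(z)+\rho(z),
  \]
  where $\mx{X}\le K$, the exponents of $g$ are as in Lemma~\ref{lem:graph}(b), and all coefficients of $\rho$ have modulus at most $10^{-6}/(nK)$.
\end{lemma}

\begin{proof}
  Let $E,E'$ be the parts of $T^{-1}\Delta T$ and $T^{-1}\Delta'T$ supported on the corner.
  By~\eqref{eq:ratios} their entries have modulus at most $K$.
  Take $G,X,g$ from Lemma~\ref{lem:graph}.
  As $T$ commutes with $N_\tau$, the determinant in the statement equals $\det(G+Z)$, where $Z(z)$ collects the perturbations outside the corner.
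  So $\rho=\det(G+Z)-\det G$.
  By Cauchy's estimate it suffices to bound $|\rho(z)|$ for $|z|=1$.

  Fix such a $z$, and put $\Lambda:=2n^3K$ and $\omega:=2nKs^{-h}$.
  Then $\|G\|_2,\|G_{22}^{-1}\|_2\le\Lambda$ by Lemma~\ref{lem:graph}(a), and $\|Z\|_2\le\omega$ by~\eqref{eq:ratios}.
  If $C_0\ge8$, then $n\Lambda\omega\le1/2$.
  Write $G':=G+Z$.
  Since $\det G_{22}=1$, we have
  \[
    |\det G'_{22}-1|\le(1+\Lambda\omega)^n-1\le2n\Lambda\omega.
  \]
  The Neumann series gives
  \[
    \|(G'_{22})^{-1}\|_2\le2\Lambda,\qquad \|(G'_{22})^{-1}-G_{22}^{-1}\|_2\le2\Lambda^2\omega.
  \]
  Let $S:=G_{11}-G_{12}G_{22}^{-1}G_{21}$ be the Schur complement on the hubs, and define $S'$ likewise from $G'$.
  The preceding bounds show that $\|S\|_2,\|S'\|_2=O(\Lambda^3)$ and $\|S'-S\|_2=O(\Lambda^4\omega)$.
  These matrices are $2\times2$, so $\det S'=O(\Lambda^6)$ and $\det S'-\det S=O(\Lambda^7\omega)$.
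  Hence
  \[
    |\rho(z)|=\bigl|(\det G'_{22}-1)\det S'+(\det S'-\det S)\bigr|
    =O(n\Lambda^7\omega)=O(n^{23}K^8s^{-h}).
  \]
  By~\eqref{eq:condition}, this is at most $10^{-6}/(nK)$ when $C_0$ is large enough.
\end{proof}

\section{Hardness of approximation}\label{s:proof}

\subsection{The gap}

We first combine the previous lemmas, for both values of $\tau$.

\begin{lemma}\label{lem:gap}
  Assume that $K\ge1$ satisfies~\eqref{eq:condition}.
  If $\varphi$ is satisfiable, there is a real $\Delta$ with $\|\Delta\|\le ns^{-2h}$ such that $(A+\Delta)-\lambda N_0$ is singular and $A+\Delta$ is nilpotent.
  If $\varphi$ is unsatisfiable, the following hold for all complex $\Delta,\Delta'$ with $\mx{\Delta},\mx{\Delta'}\le Ks^{-2h}$.
  \begin{enumerate}[\rm(a)]
    \item The pencil $(A+\Delta)-\lambda(N_0+\Delta')$ is regular.
    \item The coefficients of $\det(I-z(A+\Delta))=1+\sum_{k\ge1}\gamma_kz^k$ satisfy
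      \begin{equation}\label{eq:coeffs}
        |\gamma_1|,|\gamma_2|\le10^{-6}/n,\qquad \max\nolimits_k|\gamma_k|\ge1/30.
      \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  The substitution $z=1/\lambda$ shows that a pencil $A'-\lambda B'$ is singular if and only if $\det(B'-zA')\equiv0$.

  Let $\varphi$ be satisfiable.
  Let $E$ have the matrix $X$ of Lemma~\ref{lem:det} on the tip, and zeros elsewhere.
  Then $\Delta:=TET^{-1}=s^{-2h}E$ has norm at most $ns^{-2h}$.
  Lemma~\ref{lem:graph}(b) gives $\det(N_\tau-z(A+\Delta))\equiv\tau$.
  For $\tau=0$ this is singularity of the pencil, and for $\tau=1$ it is nilpotency of $A+\Delta$.

  Let $\varphi$ be unsatisfiable, and apply Lemma~\ref{lem:scaling}.
  The polynomial $g$ does not affect the exponents divisible by $\sigma$.
  For $\tau=0$, Lemma~\ref{lem:det}(a) shows that the determinant has a coefficient of modulus at least $1/(40K)-10^{-6}/K>0$.
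  This proves~(a).
  For $\tau=1$ and $\Delta'=0$, Lemma~\ref{lem:det}(b) gives a coefficient of positive degree with modulus at least $1/25-10^{-6}>1/30$.
  Only $\rho$ contributes to the coefficients of $z$ and $z^2$.
  This proves~(b).
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We map a formula $\varphi$ to the matrices $A$ and $B:=N_0$ and to the threshold $\delta:=ns^{-2h}$.
  Put $K:=n\,\alpha(n)$, so that $\alpha(n)\delta=Ks^{-2h}$.
  If~\eqref{eq:condition} holds, Lemma~\ref{lem:gap} shows that satisfiable formulas give case~(i) and unsatisfiable ones give case~(ii).
  It remains to choose $s$ and~$h$.

  For $\alpha(n)=2^{n^{1-\varepsilon}}$ take $s:=2$ and $h:=m^{\lceil4/\varepsilon\rceil}$.
  By~\eqref{eq:size} we have $n=O(h^{1+\varepsilon})$, and so
  \[
    \log_2(C_0n^{24}K^9)=9n^{1-\varepsilon}+O(\log n)=O(h^{1-\varepsilon^2}+\log h).
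  \]
  This is less than $h$ once $m$ exceeds a constant depending on $\varepsilon$, which we can arrange by repeating clauses.
  So~\eqref{eq:condition} holds, and the entries of $A$ lie in $\{0,\pm1,\pm2\}$.

  For $\alpha(n)=2^{n^c}$ take $h:=1$.
  Since $n$ does not depend on $s$, we may then set $s:=C_0n^{24}K^9$, an integer with $O(n^c)$ bits.

  In both cases the output is computed in time polynomial in $m$.
\end{proof}

\begin{remark}[Optimality of the factor]\label{rem:optimal}
  Let $A,B$ have entries in $\{0,\pm1,\pm2\}$.
  We can test regularity in polynomial time by evaluating the determinant at $\lambda=0,\dots,n$.
  If one of these values is nonzero, it has modulus at least one.
  The least singular value of $A-\lambda B$ is then at least $\|A-\lambda B\|_2^{1-n}$.
  Dividing by $\sqrt{1+\lambda^2}$ gives a lower bound on~\eqref{eq:pencil}, so $n^{-O(n)}\le\dist_\FF(A,B)\le3n$.
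  The regularity test alone therefore achieves the factor $2^{O(n\log n)}$.
\end{remark}

\begin{remark}[Low noise]
  Our instances have $\delta\le1/\alpha(n)$, by~\eqref{eq:condition}.
  So it is hard to find a nearly closest singular pencil even if the input is promised to be an exponentially small perturbation of one.
  This is consistent with the exactness theorem of~\cite{Cif}, which holds in a neighborhood that depends on the noiseless point, and under a nondegeneracy assumption at that point.
\end{remark}

\section{Applications}\label{s:applications}

\subsection{Nearest stable matrix}

The large coefficient in~\eqref{eq:coeffs} forces some eigenvalue away from the origin.
The two small coefficients force one to lie to the right.

\begin{lemma}\label{lem:right}
  Let $M\in\CC^{n\times n}$, and suppose that $\det(I-zM)=1+\sum_{k\ge1}\gamma_kz^k$ satisfies~\eqref{eq:coeffs}.
  Then $M$ has an eigenvalue with real part greater than $\theta:=1/(1000n^2)$.
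\end{lemma}

\begin{proof}
  Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues, and suppose that $\re\lambda_i\le\theta$ for all $i$.
  Since $\sum_i\lambda_i=-\gamma_1$, we have
  \[
    \sum\nolimits_i|\re\lambda_i|\le2n\theta+|\gamma_1|\le3\cdot10^{-3}/n.
  \]
  Next, $\sum_i\lambda_i^2=\gamma_1^2-2\gamma_2$ has modulus at most $3\cdot10^{-6}/n$.
  Therefore
  \[
    \sum\nolimits_i|\lambda_i|^2=2\sum\nolimits_i(\re\lambda_i)^2-\re\sum\nolimits_i\lambda_i^2\le25\cdot10^{-6}/n.
  \]
  By the Cauchy--Schwarz inequality, $\sum_i|\lambda_i|\le1/200$.
  It follows that
  \[
    \sum\nolimits_k|\gamma_k|\le\prod\nolimits_i(1+|\lambda_i|)-1\le\exp(1/200)-1<1/30,
  \]
  contradicting~\eqref{eq:coeffs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  Take $s=2$ and $h,K$ as in the proof of Theorem~\ref{thm:main}.
  Output $M:=1000n^2A$ and $\delta:=1000n^3\,4^{-h}$.
  If $\varphi$ is satisfiable, Lemma~\ref{lem:gap} gives case~(i).
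  Otherwise, let $\mx{\Delta}\le2^{n^{1-\varepsilon}}\delta$.
  Then $\mx{\theta\Delta}\le K4^{-h}$.
  By Lemmas~\ref{lem:gap}(b) and~\ref{lem:right}, the matrix $A+\theta\Delta=\theta(M+\Delta)$ has an eigenvalue with real part greater than~$\theta$.
  This is case~(ii).
\end{proof}

\subsection{Static output feedback}

Part~(b) of Lemma~\ref{lem:det} needs no bound on $X$.
This has the following consequence.

\begin{corollary}\label{cor:sof}
  Given integer matrices $M,P,Q$, it is NP-hard to decide whether $M+PXQ$ is Hurwitz stable for some real matrix $X$.
  This remains true when the entries are bounded by a polynomial in the size of $M$.
\end{corollary}

\begin{proof}
  Take $h=1$.
  Let $P,Q$ be the matrices with entries in $\{0,1\}$ for which $PXQ$ has $X$ on the tip and zeros elsewhere.
  Put $M:=\theta^{-1}\Gamma-I$, so that
  \[
    M+PXQ=\theta^{-1}(\Gamma+\theta PXQ)-I.
  \]
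  Lemma~\ref{lem:graph}(b) gives $\det(I-z(\Gamma+\theta PXQ))=f_1(\theta X;z^4)$.
  If $\varphi$ is satisfiable, Lemma~\ref{lem:det} provides an $X$ for which all eigenvalues of $M+PXQ$ equal $-1$.
  Otherwise, Lemmas~\ref{lem:det}(b) and~\ref{lem:right} give an eigenvalue with positive real part for every~$X$.
\end{proof}

\section{Future work}

\subsubsection*{Theory}

We do not know whether the exact version of~\eqref{eq:stable} is $\exists\RR$-complete, as the exact version of~\eqref{eq:pencil} is.
Our instances are also far from normal, and the diagonal similarity does not preserve symmetry.
The proofs therefore do not settle the approximability of~\eqref{eq:pencil} for Hermitian pencils.

\subsubsection*{Computation}

By Theorem~\ref{thm:main}, a useful guarantee for an efficient method has to depend on more than the dimension and the size of the entries, unless $\mathrm P=\mathrm{NP}$.
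A natural parameter is the conditioning of a polynomial kernel vector of the nearest singular pencil.
It would be interesting to bound, in terms of this parameter, the noise level below which lifted semidefinite relaxations of~\eqref{eq:pencil} are exact.

\begin{thebibliography}{99}

\bibitem{BT} V.~Blondel and J.~N. Tsitsiklis.
NP-hardness of some linear control design problems.
\emph{SIAM J. Control Optim.}, 35, 1997.

\bibitem{BFS} J.~F. Buss, G.~S. Frandsen, and J.~O. Shallit.
The computational complexity of some problems of linear algebra.
\emph{J. Comput. System Sci.}, 58, 1999.

\bibitem{Byers} R.~Byers.
A bisection method for measuring the distance of a stable matrix to the unstable matrices.
\emph{SIAM J. Sci. Statist. Comput.}, 9, 1988.

\bibitem{BHM} R.~Byers, C.~He, and V.~Mehrmann.
Where is the nearest non-regular pencil?
\emph{Linear Algebra Appl.}, 285, 1998.

\bibitem{Cif} D.~Cifuentes.
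A convex relaxation to compute the nearest structured rank deficient matrix.
\emph{SIAM J. Matrix Anal. Appl.}, 42, 2021.

\bibitem{DB} B.~Das and S.~Bora.
Nearest rank deficient matrix polynomials.
\emph{Linear Algebra Appl.}, 674, 2023.

\bibitem{DNN} F.~Dopico, V.~Noferini, and L.~Nyman.
A Riemannian optimization method to compute the nearest singular pencil.
\emph{SIAM J. Matrix Anal. Appl.}, 45, 2024.

\bibitem{Fu} M.~Fu.
Pole placement via static output feedback is NP-hard.
\emph{IEEE Trans. Automat. Control}, 49, 2004.

\bibitem{GHL} M.~Giesbrecht, J.~Haraldson, and G.~Labahn.
Computing the nearest rank-deficient matrix polynomial.
In \emph{Proc. ISSAC}, 2017.

\bibitem{GG} N.~Gillis and F.~Glineur.
Low-rank matrix approximation with weights or missing data is NP-hard.
\emph{SIAM J. Matrix Anal. Appl.}, 32, 2011.

\bibitem{GS} N.~Gillis and P.~Sharma.
On computing the distance to stability for matrices using linear dissipative Hamiltonian systems.
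\emph{Automatica}, 85, 2017.

\bibitem{GLM} N.~Guglielmi, C.~Lubich, and V.~Mehrmann.
On the nearest singular matrix pencil.
\emph{SIAM J. Matrix Anal. Appl.}, 38, 2017.

\bibitem{KV} D.~Kressner and M.~Voigt.
Distance problems for linear dynamical systems.
In \emph{Numerical Algebra, Matrix Theory, Differential-Algebraic Equations and Control Theory}. Springer, 2015.

\bibitem{MMW1} C.~Mehl, V.~Mehrmann, and M.~Wojtylak.
On the distance to singularity via low rank perturbations.
\emph{Oper. Matrices}, 9, 2015.

\bibitem{MMW2} C.~Mehl, V.~Mehrmann, and M.~Wojtylak.
Distance problems for dissipative Hamiltonian systems and related matrix polynomials.
\emph{Linear Algebra Appl.}, 623, 2021.

\bibitem{Nem} A.~Nemirovskii.
Several NP-hard problems arising in robust stability analysis.
\emph{Math. Control Signals Systems}, 6, 1993.

\bibitem{NP1} V.~Noferini and F.~Poloni.
Nearest $\Omega$-stable matrix via Riemannian optimization.
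\emph{Numer. Math.}, 148, 2021.

\bibitem{NP2} V.~Noferini and F.~Poloni.
Matrix nearness problems revisited.
arXiv:2610.40313, 2026.

\bibitem{ONV} F.-X. Orbandexivry, Y.~Nesterov, and P.~Van~Dooren.
Nearest stable system using successive convex approximations.
\emph{Automatica}, 49, 2013.

\bibitem{PR} S.~Poljak and J.~Rohn.
Checking robust nonsingularity is NP-hard.
\emph{Math. Control Signals Systems}, 6, 1993.

\bibitem{Sch} M.~Schaefer.
Realizability of graphs and linkages.
In \emph{Thirty Essays on Geometric Graph Theory}. Springer, 2013.

\bibitem{Val} L.~G. Valiant.
Completeness classes in algebra.
In \emph{Proc. STOC}, 1979.

\end{thebibliography}

\end{document}
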